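\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pro}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\leqc}{\leq_{\mathrm c}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\law}{law}

\begin{document}

\title{The Wasserstein distance to the nearest peacock}
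\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peacocks, i.e.\ families of probability measures that increase in convex
order, are the marginal laws of martingales. Gerhold and G\"ul\"um
characterized the sequences of measures on the line that lie within a given
infinity Wasserstein distance of a peacock, and left the case of the
$p$-Wasserstein distance open. We solve this problem for all
$1\leq p\leq\infty$ by one family of inequalities for the quantile functions.
For $p>1$ the criterion holds for every totally ordered index set, without any
regularity assumption. For $p=1$ we show that it fails in continuous time, and
we determine the distance there too. For $p=\infty$ we find that one of the
three known conditions is redundant, and we give a formula for the least
approximating peacock with a given mean. We also obtain a criterion in $\R^d$.
Finally, if any $k$ out of $N$ measures are within distance $\epsilon$ of a
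peacock, then all $N$ are within distance $\lceil (N-1)/(k-1)\rceil\epsilon$ of
a peacock, and this constant is optimal for all $N$, $k$, $p$ and~$d$.
\end{abstract}

\section{Introduction}

By a theorem of Strassen~\cite{St}, a sequence of integrable laws belongs to a
martingale exactly when it increases in convex order. Kellerer~\cite{Ke} proved
the analogous statement for real-valued Markov martingales in continuous time.
Families that increase in convex order are called peacocks; see the
monograph~\cite{HPRY}, and~\cite{HR} for the vector-valued case.

Gerhold and G\"ul\"um~\cite{GG} asked when a given family $(\mu_t)_{t\in T}$
can be turned into a peacock by moving each measure by at most~$\epsilon$.
Their main result \cite[Theorem~3.5]{GG} answers this for sequences of measures
on $\R$ and the infinity Wasserstein distance~$W^\infty$. It requires a real
number, the mean of the peacock, for which a family of inequalities between
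call functions holds, and its proof relies on Zorn's lemma. They also treat
$T=[0,1]$ when $t\mapsto\mu_t$ is weakly left-continuous. Three questions are
left open in~\cite{GG}: the case of $W^p$ with $p<\infty$, the role of the
continuity assumption, and the joint realization of a martingale and a nearby
process for infinitely many general measures.

The case of \emph{two} measures is by now well understood. It amounts to the
Wasserstein projection in convex order, or barycentric weak transport; see
\cite{GRST,GRSST,ACJ,GJ,KR}. On the line, Alfonsi, Corbetta and
Jourdain~\cite{ACJ} express the projections through convex hulls of integrated
quantile functions, and in~\cite{KM} both measures are moved. For several
measures, a problem involving the sum of the $W^2$-distances goes back to
R\"uschendorf~\cite{Ru}. Over finitely many periods, closeness to a martingale
is dual to trading with frictions, by results of Dolinsky and Soner~\cite{DS},
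Cheridito, Kupper and Tangpi~\cite{CKT}, and, for quadratic costs, Bayraktar,
Deng, Huang and Norgilas~\cite{BDHN}. The dual variables in these works are
path-dependent strategies. Wasserstein relaxations of marginal constraints also
occur in~\cite{CXZ}. The financial application of~\cite{GG} concerns finitely
many option quotes instead of full marginals; see \cite{GG2,Lee}. To our
knowledge, the three questions above have not been answered.

We answer all three. Our main result, Theorem~\ref{thm:main}, characterizes the
existence of a peacock within prescribed $W^p$-distances by inequalities that
are linear in the quantile functions of the given measures. No unknown mean and
no coupling of the measures appear. The theorem covers all $p\in[1,\infty]$ for
sequences, and all $p\in(1,\infty]$ for arbitrary totally ordered index sets.
For $p=\infty$ it leads to a sharper and constructive form of the result
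of~\cite{GG}. The remaining case, $p=1$ with a general index set, is a true
exception: the criterion can miss the distance by a factor of two. We show that
it gives the correct distance under uniform integrability, and that a truncated
version always does.

The problem for many measures does not reduce to the one for two, or for any
bounded number of measures. Theorem~\ref{thm:helly} gives the exact factor that
is lost by looking at only $k$ out of $N$ measures at a time.

The paper is organized as follows. Section~\ref{se:not} fixes the notation. The
main results on the line are stated in Section~\ref{se:main} and proved in
Section~\ref{se:proof}. Section~\ref{se:d} deals with $\R^d$,
Section~\ref{se:one} with $W^1$ on general index sets, and
Section~\ref{se:helly} with subfamilies. Section~\ref{se:str} contains the
corresponding variant of Strassen's theorem.

\section{Notation and preliminaries}\label{se:not}

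We write $\M^d$ for the set of probability measures on $\R^d$ with finite first
moment, $\M=\M^1$, and $|\cdot|$ for the Euclidean norm. Throughout, $T$ is a
totally ordered set with at least two elements, $p\in[1,\infty]$, and
$1/p+1/q=1$.

\begin{definition}
For $\mu,\nu\in\M^d$, the relation $\mu\leqc\nu$ means that
$\int f\,d\mu\leq\int f\,d\nu$ for all convex $f:\R^d\to\R$. A family
$(\nu_t)_{t\in T}$ in $\M^d$ is a peacock if $\nu_s\leqc\nu_t$ whenever
$s\leq t$.
\end{definition}

Strassen's theorem says that $\mu\leqc\nu$ if and only if there are $X\sim\mu$
and $Y\sim\nu$ with $\E[Y|X]=X$. We need a quantitative version, due to Gozlan,
Roberto, Samson and Tetali \cite[Sections~2 and~3]{GRST}: for $\mu,\nu\in\M^d$,
\begin{equation}\label{eq:zeta}
 \zeta(\mu,\nu):=\sup_{f\text{ convex, $1$-Lipschitz}}\int f\,d(\mu-\nu)
 =\inf_{X\sim\mu,\,Y\sim\nu}\E\big|\E[Y|X]-X\big|.
\end{equation}
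We have $\zeta(\mu,\nu)=0$ if and only if $\mu\leqc\nu$.

The $p$-Wasserstein distance is
$W^p(\mu,\nu)=\min\{\|X-Y\|_p:X\sim\mu,\,Y\sim\nu\}\in[0,\infty]$. No $p$-th
moments are assumed. The function $\zeta$ is $W^1$-continuous, so the convex
order is $W^1$-closed. The ball
$B^p(\mu,\epsilon)=\{\nu\in\M^d:W^p(\mu,\nu)\leq\epsilon\}$ is convex and
weakly closed. If $\|X-Y\|_p\leq\epsilon$ and $p>1$, then
$\E[|Y|\one_A]\leq\E[|X|\one_A]+\epsilon\,\pp[A]^{1/q}$ for every event $A$.
Hence, for $p>1$, the ball is uniformly integrable and thus $W^1$-compact.

\begin{pro}\label{pr:main}
Given measures $\mu_t\in\M^d$ and radii $\epsilon_t\in[0,\infty)$, $t\in T$,
decide whether there is a peacock $(\nu_t)_{t\in T}$ with
$W^p(\mu_t,\nu_t)\leq\epsilon_t$ for all $t$.
\end{pro}

Such a peacock is called a \emph{solution} for the data
$(\mu_t,\epsilon_t)_{t\in T}$. The distance from $\mu=(\mu_t)_{t\in T}$ to the
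set of peacocks is
\[
 D_p(\mu)=\inf\Big\{\sup_{t\in T}W^p(\mu_t,\nu_t):
 (\nu_t)_{t\in T}\text{ a peacock}\Big\}.
\]

Now let $d=1$. For $g\in L^1(0,1)$ put $\cI g(u)=\int_u^1g$. For $\mu\in\M$,
let $G_\mu$ be the quantile function, $H_\mu=\cI G_\mu$, and let
$R_\mu(x)=\int(y-x)^+\mu(dy)$ be the call function. For the given measures
$\mu_t$ we write $G_t,H_t,R_t$. The following facts are standard; for the last
one see \cite[Theorem~3.A.5]{SS}.

\begin{prop}\label{prop:q}
The map $\mu\mapsto H_\mu$ is a bijection from $\M$ onto the continuous concave
functions on $[0,1]$ that vanish at $1$, and $H_\mu(0)$ is the mean of $\mu$.
We have $W^p(\mu,\nu)=\|G_\mu-G_\nu\|_p$. Moreover, $\mu\leqc\nu$ if and only
if $H_\mu\leq H_\nu$ and $H_\mu(0)=H_\nu(0)$.
\end{prop}

Let $\cH$ be the set of bounded nondecreasing functions on $(0,1)$. By Fubini's
theorem,
\begin{equation}\label{eq:parts}
 \int_0^1hg=h(0+)\,\cI g(0)+\int_{(0,1)}\cI g\,dh,
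 \qquad h\in\cH,\ g\in L^1(0,1).
\end{equation}

Finally, we use the minimax theorem in the following form~\cite{Fan}. If $C$ is
convex, $K$ is compact and convex, and $\Psi:C\times K\to\R$ is affine in each
variable and continuous in the second, then $\inf_C\max_K\Psi=\max_K\inf_C\Psi$.

\section{Approximation by peacocks: $p$-Wasserstein distance on the line}
\label{se:main}

\begin{thm}\label{thm:main}
Let $\mu_t\in\M$ and $\epsilon_t\geq0$ for $t\in T$. Suppose that
$1<p\leq\infty$, or that $p=1$ and $T\subseteq\N$. A peacock $(\nu_t)_{t\in T}$
with $W^p(\mu_t,\nu_t)\leq\epsilon_t$ for all $t$ exists if and only if
\begin{equation}\label{eq:C}
 \sum_{n=1}^{N-1}\int_0^1h_n\,(G_{t_n}-G_{t_{n+1}})
 \leq\sum_{n=1}^N\epsilon_{t_n}\|h_n-h_{n-1}\|_q
\end{equation}
for all $N\geq2$, $t_1<\dots<t_N$ in $T$, and $h_1,\dots,h_{N-1}\in\cH$, where
$h_0=h_N=0$. The condition is necessary for all $p$ and $T$.
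\end{thm}

Taking constant radii, we obtain the distance.

\begin{cor}\label{cor:D}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation}\label{eq:D}
 D_p(\mu)=\sup\frac{\sum_{n=1}^{N-1}\int_0^1h_n\,(G_{t_n}-G_{t_{n+1}})}
 {\sum_{n=1}^N\|h_n-h_{n-1}\|_q},
\end{equation}
where the supremum runs over all $N$, $t_n$, $h_n$ as above with nonzero
denominator. If $D_p(\mu)$ is finite, then a nearest peacock exists.
\end{cor}

\begin{rem}
Averaging over the cells of a partition of $(0,1)$ into intervals preserves
$\cH$ and contracts $\|\cdot\|_q$. It therefore suffices to
check~\eqref{eq:C} for dyadic step functions with rational values, which leaves
countably many conditions if $T$ is countable. For finitely many finitely
supported measures, it suffices to use step functions whose jump points are
among those of the $G_t$. For two measures only $\epsilon_1+\epsilon_2$
matters, and $2D_p(\mu)=\inf_{\eta\leqc\mu_2}W^p(\mu_1,\eta)$ is the projection
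distance of~\cite{ACJ}.
\end{rem}

For $p=\infty$, test functions with a single jump suffice. Put
\[
 w_t(u,v)=H_t(v)-H_t(u)-\epsilon_t|v-u|,\qquad u,v\in[0,1].
\]
A \emph{path} from $u_0$ to $u_N$ consists of times $t_1\leq\dots\leq t_N$,
$N\geq1$, and points $u_0,\dots,u_N\in[0,1]$. Its \emph{weight} is
$\sum_{n=1}^Nw_{t_n}(u_{n-1},u_n)$. For $i\in\{0,1\}$, let $A^i_t(u)$ be the
supremum of the weights of all paths from $i$ to $u$ with $t_N\leq t$.
Following~\cite{GG}, we also put
\[
 c_t(y,x)=R_t(x+\epsilon_t\sigma)-R_t(y+\epsilon_t\sigma),
 \qquad\sigma=\sgn(y-x),\quad x,y\in\R.
\]

\begin{thm}\label{thm:inf}
Let $p=\infty$, and let $\mu_t\in\M$ and $\epsilon_t\geq0$ for $t\in T$. The
following are equivalent.
\begin{itemize}
\item[(i)] A solution exists.
\item[(ii)] All paths from $0$ to $0$ and all paths from $1$ to $1$ have
nonpositive weight.
\item[(iii)] Both $(\mu_t)_{t\in T}$ and its image under $x\mapsto-x$ satisfy
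\begin{equation}\label{eq:call}
 R_{t_1}(x_1+\epsilon_{t_1})+\sum_{n=2}^{N-1}c_{t_n}(x_{n-1},x_n)
 -R_{t_N}(x_{N-1}-\epsilon_{t_N})\leq0
\end{equation}
for all $N\geq2$, $t_1<\dots<t_N$ and $x_1,\dots,x_{N-1}\in\R$.
\end{itemize}
In this case, the means of the solutions are exactly the numbers $m$ with
\begin{equation}\label{eq:m}
 \sup_{t\in T}A^1_t(0)\leq m\leq-\sup_{t\in T}A^0_t(1).
\end{equation}
For each such $m$, let $H_{\nu_t}$ be the least concave majorant of
$\max\{A^1_t,\,m+A^0_t\}$. Then $(\nu_t)$ is a solution with mean $m$, and
$\nu_t\leqc\nu_t'$ for all $t$ and every solution $(\nu'_t)$ with mean $m$.
\end{thm}

\begin{rem}
Let $T=\N$ and $\epsilon_t=\epsilon$. Then it is enough to take $t_n=n$
in~\eqref{eq:call}, because $x_n=x_{n-1}$ skips an index, and
$x_1=\dots=x_{k-1}\to\infty$ removes the first $k-1$ indices. By put-call
parity, (iii) thus consists of the first two of the three conditions in
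\cite[Corollary~3.6]{GG}. The third condition there, which couples two suprema,
and the assumption on the means are therefore redundant. For $T=[0,1]$, the
theorem shows that the continuity assumption of \cite[Theorem~5.1]{GG} is not
needed, provided that all times are tested instead of the rational ones.
\end{rem}

\section{Proof and ramifications of Theorem~\ref{thm:main}}\label{se:proof}

The first lemma allows us to ignore that the unknown quantile functions must be
monotone. It is the classical error reduction property of isotonic regression
(see~\cite{RWD}); we include a proof for integrable functions. What makes it
useful here is that taking concave majorants preserves pointwise inequalities,
so that all times can be treated at once.

\begin{lem}\label{lem:hull}
Let $g\in L^1(0,1)$, and define $\nu\in\M$ by letting $H_\nu$ be the least
concave majorant of $\cI g$. Then $H_\nu(0)=\cI g(0)$, and
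$W^p(\mu,\nu)\leq\|G_\mu-g\|_p$ for all $\mu\in\M$.
\end{lem}

\begin{proof}
The majorant is continuous and agrees with $\cI g$ at $0$ and $1$. Put
$Z=H_\nu-\cI g\geq0$. Almost everywhere on $\{Z=0\}$ we have $G_\nu=g$. On a
component $(a,b)$ of $\{Z>0\}$, the function $G_\nu$ equals a constant $c$, and
$Z(u)=\int_u^b(c-g)$ with $Z(a)=0$. Let $\theta$ be convex and Lipschitz, with
right derivative $\theta'$. Then $h=\theta'(G_\mu-c)$ belongs to $\cH$, and as
in~\eqref{eq:parts},
\[
 \int_a^b\big(\theta(G_\mu-g)-\theta(G_\mu-c)\big)\geq\int_a^bh\,(c-g)
 =\int_{(a,b)}Z\,dh\geq0.
\]
Hence $\int_0^1\theta(G_\mu-G_\nu)\leq\int_0^1\theta(G_\mu-g)$. For $p<\infty$,
let $\theta$ increase to $|\cdot|^p$. For $p=\infty$, take
$\theta(x)=(|x|-\|G_\mu-g\|_\infty)^+$.
\end{proof}

The next two results hold in any dimension.

\begin{lem}\label{lem:tych}
Let $C_t\subseteq\M^d$, $t\in T$, be $W^1$-compact. If $\prod_{t\in F}C_t$
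contains a peacock for every finite $F\subseteq T$, then so does
$\prod_{t\in T}C_t$.
\end{lem}

\begin{proof}
The product is compact, and its closed subsets $\{\nu_s\leqc\nu_t\}$, $s<t$,
have the finite intersection property.
\end{proof}

For $p=1$ the balls are not compact, since part of the first moment can escape
to infinity. The limit of a sequence of martingales may then have a drift. We
show that the transport cost saved in the limit pays for removing this drift.

\begin{prop}\label{prop:closed}
Let $\mu_t\in\M^d$, and suppose that $p>1$ or $T\subseteq\N$. Assume that for
all $t_1<\dots<t_N$ and $\delta>0$ there are
$\nu_n\in B^p(\mu_{t_n},\epsilon_{t_n})$ with
$\zeta(\nu_n,\nu_{n+1})\leq\delta$ for $n<N$. Then a solution exists.
\end{prop}

\begin{proof}
For $p>1$ the balls are $W^1$-compact. Letting $\delta\to0$ gives a solution on
each finite subset of $T$, and Lemma~\ref{lem:tych} applies.

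Let $p=1$. After relabelling, and repeating the last measure and radius if $T$
is finite, we may assume $T=\N$. By the assumption and~\eqref{eq:zeta}, for
each $k$ there is a Markov chain $Y_1,\dots,Y_k$ with
$\law(Y_n)\in B^1(\mu_n,\epsilon_n)$ and
$\E|\E[Y_{n+1}|Y_n]-Y_n|\leq k^{-2}$. Let $M^k$ be the martingale in its Doob
decomposition, started at $Y_1$ and kept constant after time $k$. Then
\[
 W^1(\mu_n,\law(M_n^k))\leq\epsilon_n+1/k,\qquad n\leq k.
\]
In particular, $\sup_k\E|M^k_n|<\infty$ for each $n$. Along a subsequence,
$M^k$ converges in law in $(\R^d)^\N$ to an integrable process $Z$, and
\[
 \E|M_n^k|\to\E|Z_n|+a_n,\qquad n\in\N,
\]
where $a_n\geq0$ by Fatou's lemma. Put $b_n=\E[Z_{n+1}-Z_n\,|\,Z_1,\dots,Z_n]$.
We claim that
\begin{equation}\label{eq:claims}
 W^1(\mu_n,\law(Z_n))\leq\epsilon_n-a_n
 \qquad\text{and}\qquad\E|b_n|\leq a_{n+1}-a_n.
\end{equation}

The first inequality is of Brezis--Lieb type~\cite{BL}. Fix $n$, and take
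optimal couplings $(X^k,M^k_n)$ with $X^k\sim\mu_n$. A subsequence converges in
law to a coupling $(X,Z_n)$. The continuous function $|x-y|-|y|$ is bounded in
modulus by $|x|$, and the $X^k$ are uniformly integrable. Hence
\[
 \E|X^k-M_n^k|-\E|M_n^k|\to\E|X-Z_n|-\E|Z_n|,
\]
which gives $\E|X-Z_n|+a_n\leq\epsilon_n$.

For the second inequality, let $\phi:(\R^d)^n\to\R^d$ and
$\chi:(\R^d)^n\to[0,1]$ be continuous with compact support, and
$|\phi|\leq\chi$. We evaluate them at the first $n$ values of the process under
consideration. Since $y\mapsto(1-\chi)|y|-\phi\cdot y$ is convex, the
conditional Jensen inequality yields
\[
 \E|M^k_{n+1}|-\E|M^k_n|\geq
 \E\big[\chi|M^k_{n+1}|+\phi\cdot M^k_{n+1}\big]
 -\E\big[\chi|M^k_n|+\phi\cdot M^k_n\big].
\]
On the right, the first integrand is a nonnegative continuous function of
$M^k$, and the second is a bounded continuous one. Therefore
\[
 \E|Z_{n+1}|-\E|Z_n|+a_{n+1}-a_n\geq
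 \E\big[\chi\,(|Z_{n+1}|-|Z_n|)\big]+\E[\phi\cdot b_n].
\]
Let $\chi\uparrow1$, and then take the supremum over $\phi$. This
proves~\eqref{eq:claims}.

The martingale $M_n=Z_n-\sum_{j<n}b_j$ satisfies
$\E|M_n-Z_n|\leq a_n-a_1\leq a_n$. By~\eqref{eq:claims}, its marginals form a
solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t_1<\dots<t_N$. Let $C$ be the convex set of all
$g=(g_1,\dots,g_N)\in L^1(0,1)^N$ with $\|g_n-G_{t_n}\|_p\leq\epsilon_{t_n}$.
For $g\in C$ and $h\in\cH^{N-1}$ put
\[
 \Psi(g,h)=\sum_{n=1}^{N-1}\int_0^1h_n\,(g_n-g_{n+1})
 =\sum_{n=1}^N\int_0^1(h_n-h_{n-1})\,g_n.
\]
By the duality of $L^p$ and $L^q$, inequality~\eqref{eq:C} says precisely that
$\inf_{g\in C}\Psi(g,h)\leq0$.

If $(\nu_t)$ is a solution, then $g_n=G_{\nu_{t_n}}$ defines an element of $C$,
and $\Psi(g,h)\leq0$ by Proposition~\ref{prop:q} and~\eqref{eq:parts}. This
proves necessity.

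Conversely, assume~\eqref{eq:C}, and let $\delta>0$. The convex set
$\cH_1=\{h\in\cH:|h|\leq1\}$ is compact in $L^1$ by Helly's selection theorem,
and $\Psi(g,\cdot)$ is continuous on $\cH_1^{N-1}$ by dominated convergence.
The minimax theorem gives $g\in C$ with $\Psi(g,h)\leq\delta$ for all
$h\in\cH_1^{N-1}$. Choosing one $h_n$ equal to $\one_{(u,1)}$ or to $-1$, and
the others equal to zero, we get
\[
 \cI g_n\leq\cI g_{n+1}+\delta,\qquad
 |\cI g_n(0)-\cI g_{n+1}(0)|\leq\delta.
\]
Let $H_{\nu_n}$ be the least concave majorant of $\cI g_n$. These majorants
satisfy the same two inequalities, and
$\nu_n\in B^p(\mu_{t_n},\epsilon_{t_n})$ by Lemma~\ref{lem:hull}. If $f$ is
convex and $1$-Lipschitz, then $f'(G_{\nu_n})\in\cH_1$, and
so~\eqref{eq:parts} gives
\[
 \int f\,d(\nu_n-\nu_{n+1})\leq
 \int_0^1f'(G_{\nu_n})\,(G_{\nu_n}-G_{\nu_{n+1}})\leq3\delta.
\]
Thus $\zeta(\nu_n,\nu_{n+1})\leq3\delta$, and Proposition~\ref{prop:closed}
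provides a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
(i)$\Rightarrow$(iii). This is the easy implication, as in~\cite{GG}. Let $P_t$
be the call functions of a solution $(\nu_t)$. Since
$|G_{\nu_t}-G_t|\leq\epsilon_t$ and $z\mapsto(z-x)^+-(z-y)^+$ is monotone, we
have
\[
 R_t(x+\epsilon_t)\leq P_t(x)\leq R_t(x-\epsilon_t),\qquad
 c_t(y,x)\leq P_t(x)-P_t(y).
\]
So the left side of~\eqref{eq:call} is at most
$\sum_{n<N}(P_{t_n}(x_n)-P_{t_{n+1}}(x_n))\leq0$. The reflected peacock is a
solution for the reflected data.

(iii)$\Rightarrow$(ii). We first show that for $t\in T$, $u,v\in(0,1)$ and
$x\in\R$ there is $y\in\R$ with
\begin{equation}\label{eq:step}
 w_t(u,v)\leq c_t(y,x)+x(1-v)-y(1-u).
\end{equation}
If $v\leq u$, put $g=G_t-\epsilon_t$ and $y=\max\{x,g(u)\}$. Then
$w_t(u,v)=\int_v^ug$ and
\[
 c_t(y,x)=\int_0^1\min\{(g-x)^+,y-x\}\geq\int_v^u(g-x)+(y-x)(1-u).
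\]
If $v>u$, put $g=G_t+\epsilon_t$ and $y=\min\{x,g(u)\}$. Then
$w_t(u,v)=-\int_u^vg$ and
\[
 -c_t(y,x)=\int_0^1\min\{(g-y)^+,x-y\}\leq\int_u^v(g-y)+(x-y)(1-v).
\]
In both cases \eqref{eq:step} follows.

Consider a path from $1$ to $1$. Merging two steps with the same time does not
decrease the weight, so we may assume $t_1<\dots<t_N$ and $N\geq2$. By
continuity, we may also assume $u_1,\dots,u_{N-1}\in(0,1)$. Put
$x_{N-1}=G_{t_N}(u_{N-1})+\epsilon_{t_N}$. For $n=N-1,\dots,2$, let $x_{n-1}$
be the number $y$ given by~\eqref{eq:step} for
$(t,u,v,x)=(t_n,u_{n-1},u_n,x_n)$. The first and the last step satisfy
\begin{align*}
 w_{t_1}(1,u_1)&\leq R_{t_1}(x_1+\epsilon_{t_1})+x_1(1-u_1),\\
 w_{t_N}(u_{N-1},1)&=-R_{t_N}(x_{N-1}-\epsilon_{t_N})-x_{N-1}(1-u_{N-1}).
\end{align*}
On summing, the terms $x_n(1-u_n)$ cancel, and the weight is at most the left
side of~\eqref{eq:call}. Reflection replaces $w_t(u,v)$ by $w_t(1-u,1-v)$,
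which takes care of the paths from $0$ to $0$.

(ii)$\Rightarrow$(i). Take $t_n$ and $h_n$ as in~\eqref{eq:C}. For $r\in\R$,
let $u_n(r)$ be the Lebesgue measure of $\{h_n\leq r\}$. Then
$u_0(r)=u_N(r)\in\{0,1\}$, and
\[
 h_n-h_{n-1}=\int_\R\big(\one_{(u_n(r),1)}-\one_{(u_{n-1}(r),1)}\big)\,dr
 \ \text{ a.e.},\qquad
 \|h_n-h_{n-1}\|_1=\int_\R|u_n(r)-u_{n-1}(r)|\,dr.
\]
The left side of~\eqref{eq:C} minus the right side therefore equals
$\int_\R\sum_nw_{t_n}(u_{n-1}(r),u_n(r))\,dr\leq0$, and Theorem~\ref{thm:main}
applies.

Now assume (i)--(iii), and put $K_t=\max\{A^1_t,m+A^0_t\}$. If $(\nu'_t)$ is a
solution with mean $m$, then $H_{\nu'_t}$ increases with $t$ and satisfies
$H_{\nu'_t}(v)\geq H_{\nu'_t}(u)+w_t(u,v)$. Summing along paths gives
\begin{equation}\label{eq:least}
 K_t\leq H_{\nu'_t}.
\end{equation}
In particular, the $A_t^i$ are finite, and evaluating at $0$ and $1$
yields~\eqref{eq:m}.

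Conversely, let $m$ satisfy~\eqref{eq:m}. By (ii) we have
$A^0_t(0)=A^1_t(1)=0$, and so $K_t(0)=m$ and $K_t(1)=0$. Clearly $K_t$
increases with $t$. Appending a step at time $t$ to a path shows that
$K_t(v)\geq K_t(u)+w_t(u,v)$ for all $u,v$. This means that $K_t-H_t$ is
$\epsilon_t$-Lipschitz, so $K_t=\cI g_t$ with
$\|g_t-G_t\|_\infty\leq\epsilon_t$. By Lemma~\ref{lem:hull} and
Proposition~\ref{prop:q}, the least concave majorants of the $K_t$ define a
solution with mean $m$. By~\eqref{eq:least}, it is the least one.
\end{proof}

\section{Approximation by peacocks: higher dimensions}\label{se:d}

For a Lipschitz function $f:\R^d\to\R$, put
\[
 \cE_t(f)=\inf\Big\{\int f\,d\nu:\nu\in B^p(\mu_t,\epsilon_t)\Big\}.
\]
This quantity involves only one of the given measures. For $p=\infty$ it equals
$\int\min_{|y-x|\leq\epsilon_t}f(y)\,\mu_t(dx)$, by a measurable selection of
the minimizer. For $p<\infty$ and $\epsilon_t>0$, Blanchet and Murthy~\cite{BM}
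showed that
\[
 \cE_t(f)=\sup_{\lambda\geq0}\Big\{\int\inf_y\big(f(y)+\lambda|x-y|^p\big)\,
 \mu_t(dx)-\lambda\epsilon_t^p\Big\}.
\]
For finite $T$, the following criterion is close in spirit to the dualities in
\cite{DS,CKT,BDHN}. Most of the work has been done in
Proposition~\ref{prop:closed}.

\begin{thm}\label{thm:d}
Let $\mu_t\in\M^d$ and $\epsilon_t\geq0$, and suppose that $p>1$ or
$T\subseteq\N$. A solution exists if and only if
\begin{equation}\label{eq:Cd}
 \sum_{n=1}^N\cE_{t_n}(f_n-f_{n-1})\leq0
\end{equation}
for all $N\geq2$, $t_1<\dots<t_N$, and all convex Lipschitz functions
$f_1,\dots,f_{N-1}$, where $f_0=f_N=0$.
\end{thm}

\begin{proof}
The left side of~\eqref{eq:Cd} is the infimum of
$\Psi(\nu,f)=\sum_{n<N}\int f_n\,d(\nu_n-\nu_{n+1})$ over the convex set
$\prod_nB^p(\mu_{t_n},\epsilon_{t_n})$. This proves necessity. The convex
$1$-Lipschitz functions vanishing at $0$ form a convex set $K$, which is
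compact for locally uniform convergence, and $\Psi(\nu,\cdot)$ is continuous on
$K^{N-1}$ by dominated convergence. If \eqref{eq:Cd} holds and $\delta>0$, then
the minimax theorem gives $\nu_n\in B^p(\mu_{t_n},\epsilon_{t_n})$ with
$\sum_{n<N}\zeta(\nu_n,\nu_{n+1})\leq\delta$. Apply
Proposition~\ref{prop:closed}.
\end{proof}

\begin{rem}
Let $\rho_n$ be the law of $h_n$. Then $\|h_n-h_{n-1}\|_q=W^q(\rho_n,\rho_{n-1})$,
and $\int h_nG_\mu$ is the maximum of $\E[X\cdot Y]$ over $X\sim\mu$,
$Y\sim\rho_n$. In this form \eqref{eq:C} makes sense in $\R^d$, where such
maxima are known to characterize the convex order~\cite{WZ}. However,
\eqref{eq:C} is not necessary for $d\geq2$. Let $\gamma_\alpha$ be uniform on
the two points $\pm(\cos\alpha,\sin\alpha)$. The measures
$(\gamma_0,\gamma_\alpha,\gamma_0)$ with radii $(0,\alpha,0)$ have the constant
solution $\gamma_0$. For $\rho_1=\gamma_{\pi/2+\alpha}$,
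$\rho_2=\gamma_{\pi/2}$ and small $\alpha>0$, the left side of~\eqref{eq:C} is
$2\sin\alpha$, whereas the right side is at most $\alpha^2$.
\end{rem}

\section{Approximation by peacocks: $1$-Wasserstein distance (general index
sets)}\label{se:one}

In this section $p=1$ and $T$ is arbitrary. We call data \emph{finitely
solvable} if their restriction to each finite subset of $T$ has a solution. By
Theorems~\ref{thm:main} and~\ref{thm:d}, this is equivalent to~\eqref{eq:C} for
$d=1$, and to~\eqref{eq:Cd} for any $d$. It does not imply that a solution
exists.

\begin{exa}\label{ex:gap}
Let $T=\N\cup\{\infty\}$, $\mu_n=(1-\frac1n)\delta_0+\frac1n\delta_{2n}$, and
$\mu_\infty=\delta_0$. The measures $(1-\frac1n)\delta_0+\frac1n\delta_n$
increase in convex order and have distance $1$ from both $\mu_n$ and
$\mu_\infty$. So the data are finitely solvable with radius $1$, and the right
side of~\eqref{eq:D} is at most $1$. But every peacock $(\nu_t)_{t\in T}$
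satisfies
\[
 W^1(\mu_n,\nu_n)\geq R_{\mu_n}(x)-R_{\nu_n}(x)
 \geq2-x/n-R_{\nu_\infty}(x),\qquad x>0.
\]
Letting $n\to\infty$ and then $x\to\infty$, we see that $D_1(\mu)\geq2$.
\end{exa}

The gap is caused by a lack of uniform integrability, and truncation closes it.
For $L>0$, let $\mu^{[L]}$ be the image of $\mu$ under the nearest point
projection onto $\{|x|\leq L\}$, and put $\tau(\mu,L)=\int(|x|-L)^+\mu(dx)$.

\begin{thm}\label{thm:one}
Let $\mu=(\mu_t)_{t\in T}$ be a family in $\M^d$.
\begin{itemize}
\item[(i)] Suppose that $\{\mu_s:s\leq t\}$ is uniformly integrable for each
$t$, and that $\sup_t\epsilon_t<\infty$. If $(\mu_t,\epsilon_t)_{t\in T}$ is
finitely solvable, then $(\mu_t,\epsilon_t+\delta)_{t\in T}$ has a solution for
every $\delta>0$. In particular, if $d=1$, then \eqref{eq:D} holds for such
families.
\item[(ii)] Without any assumption, $D_1(\mu)$ is the infimum of all $\epsilon$
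for which there is a nondecreasing function $L:T\to(0,\infty)$ such that the
data
\begin{equation}\label{eq:trunc}
 \big(\mu_t^{[L_t]},\ \epsilon-\tau(\mu_t,L_t)\big)_{t\in T}
\end{equation}
have nonnegative radii and are finitely solvable.
\end{itemize}
\end{thm}

\begin{proof}
(i) Put $\kappa_t=\sup_{s\leq t}(\int|x|\,d\mu_s+\epsilon_s)<\infty$. Let
$\Lambda_t$ be the least integer $\Lambda>\kappa_t$ such that
$\E[|X|\one_A]\leq\delta/2$ whenever $X\sim\mu_s$, $s\leq t$, and
$\pp[A]\leq\kappa_t/\Lambda$. Then $\Lambda_t$ is nondecreasing in $t$. The
measures in $B^1(\mu_t,\epsilon_t+\delta)$ that are supported in
$\{|x|\leq\Lambda_t\}$ form a $W^1$-compact set $C_t$. We check the hypothesis
of Lemma~\ref{lem:tych}.

Take a solution on $t_1<\dots<t_N$. By Strassen's theorem it is the family of
marginals of a Markov martingale $M_1,\dots,M_N$. Generate the $n$-th step of
this chain from the increment of a Brownian motion over $[n-1,n]$. Conditioning
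$M_N$ on the Brownian filtration then extends the chain to a continuous
martingale $(M_r)_{0\leq r\leq N}$, with $M_0$ constant and
$|M_0|\leq\kappa_{t_1}$. Using independent randomization, choose
$X_n\sim\mu_{t_n}$ with $\E|X_n-M_n|\leq\epsilon_{t_n}$. The stopping times
\[
 \xi_n=n\wedge\inf\{r:|M_r|\geq\Lambda_{t_n}\}
\]
increase with $n$. Hence the laws of the $M_{\xi_n}$ form a peacock, and
$|M_{\xi_n}|\leq\Lambda_{t_n}$. For $A=\{\xi_n<n\}$, optional stopping gives
\[
 \Lambda_{t_n}\pp[A]=\E[|M_{\xi_n}|\one_A]\leq\E[|M_n|\one_A]\leq\kappa_{t_n}.
\]
Thus $\E[|X_n|\one_A]\leq\delta/2$, and
\[
 \E[|X_n-M_{\xi_n}|\one_A]\leq\E[(|X_n|+|M_n|)\one_A]
 \leq\E[|X_n-M_n|\one_A]+\delta.
\]
Since $M_{\xi_n}=M_n$ outside $A$, we conclude that
$\law(M_{\xi_n})\in C_{t_n}$.

(ii) If $\epsilon$ and $L$ are as stated, then (i) applies to~\eqref{eq:trunc}.
As $W^1(\mu_t,\mu_t^{[L_t]})\leq\tau(\mu_t,L_t)$, we get $D_1(\mu)\leq\epsilon$.

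Conversely, let $\epsilon>D_1(\mu)$. Choose $\delta>0$, a peacock $(\nu_t)$,
and $X_t\sim\mu_t$, $Y_t\sim\nu_t$ with $\E|X_t-Y_t|\leq\epsilon-\delta$. For
fixed $t$, the $Y_s$ with $s\leq t$ are uniformly integrable because
$\nu_s\leqc\nu_t$, and $\E|X_s|\leq\E|Y_t|+\epsilon$. So there is a least
positive integer $L_t$ with
\[
 2\,\E\big[|Y_s|\one_{\{|X_s|>L_t\}}\big]\leq\delta\qquad\text{for all }s\leq t,
\]
and $L_t$ is nondecreasing in $t$. If $X'_t$ is the projection of $X_t$ onto
$\{|x|\leq L_t\}$, then
\[
 |X_t'-Y_t|+(|X_t|-L_t)^+\leq|X_t-Y_t|+2|Y_t|\one_{\{|X_t|>L_t\}}.
\]
Taking expectations gives
$W^1(\mu_t^{[L_t]},\nu_t)+\tau(\mu_t,L_t)\leq\epsilon$. Thus $(\nu_t)$ is a
solution for~\eqref{eq:trunc}.
\end{proof}

In part (i), one cannot take $\delta=0$.

\begin{exa}\label{ex:att}
For $j\geq1$, let $J_j$ be the set of integers in $(2^j,2^{j+1}]$, listed in
\emph{decreasing} order. Let $T$ consist of $0,J_1,J_2,\dots,\infty$, in this
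order. Put $e_i=2^i\one_{(1-2^{-i},1)}$ and
\[
 \mu_0=\delta_2,\qquad G_i=2^{-j}(e_i-1)\quad(i\in J_j),\qquad
 \mu_\infty=\delta_0.
\]
This family is uniformly integrable, since $\|G_i\|_1\to0$. Let
$S_j=2^{-j}\sum_{i\in J_j}e_i$. As $\cI e_i(u)=\min\{2^i(1-u),1\}$, the
quantile functions $1,S_1,S_2,\dots$ define a peacock with mean $1$. We have
$\|S_j-G_i\|_1=\|S_j\|_1=1$ for $i\in J_j$. So the data are finitely solvable
with radius $1$.

Suppose that $(\nu_t)$ is a solution with radius $1$. Its mean must be $1$.
Since $\mu_i$ has mean $0$, this forces $G_{\nu_i}\geq G_i$. For $i\in J_j$ it
follows that
\[
 H_{\nu_i}(1-2^{-i})\geq H_{\nu_i}(1-2^{-i-1})+2^{-j-2}.
\]
The first term on the right is nonnegative by concavity, and it is at least
$H_{\nu_{i+1}}(1-2^{-i-1})$ if $i+1\in J_j$. Running through the $2^j$ elements
of $J_j$, we find $H_{\nu_\infty}(1-2^{-2^j-1})\geq1/4$ for all $j$. This
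contradicts the continuity of $H_{\nu_\infty}$ at $1$.
\end{exa}

Examples~\ref{ex:gap} and~\ref{ex:att} carry over to $T=[0,1]$, by letting
$\mu_t$ be constant on successive intervals that accumulate at $1$.

\section{Approximation by peacocks: subfamilies of bounded size}
\label{se:helly}

Our criteria involve arbitrarily many measures at a time. We now determine what
is lost by using at most $k$ of them. For $\mu=(\mu_1,\dots,\mu_N)$, let
$D_p^{(k)}(\mu)$ be the maximum of $D_p((\mu_n)_{n\in F})$ over all
$F\subseteq\{1,\dots,N\}$ with at most $k$ elements.

\begin{thm}\label{thm:helly}
Let $2\leq k\leq N$, $1\leq p\leq\infty$ and $\mu_1,\dots,\mu_N\in\M^d$. Then
\[
 D_p(\mu)\leq\Big\lceil\frac{N-1}{k-1}\Big\rceil\,D_p^{(k)}(\mu).
\]
For all $N,k,p,d$ the constant is optimal, even for centered measures with
finite support.
\end{thm}

\begin{proof}
Put $r=\lceil(N-1)/(k-1)\rceil$, and let $\epsilon>D_p^{(k)}(\mu)$. Choose
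$1=n_0<\dots<n_r=N$ with $n_j-n_{j-1}\leq k-1$. On each block
$n_{j-1}\leq n\leq n_j$ there is a peacock $(\nu_n^j)$ within distance
$\epsilon$ of $(\mu_n)$. Construct a Markov chain $Y_n^j\sim\nu_n^j$, indexed
by the pairs $(j,n)$ in lexicographic order, as follows. Within the blocks use
martingale transitions, and from $(j,n_j)$ to $(j+1,n_j)$ use an optimal
coupling. Then $Z_j=Y^{j+1}_{n_j}-Y^j_{n_j}$ satisfies
$\|Z_j\|_p\leq2\epsilon$. In the natural filtration $(\cF_n^j)$, the process
\[
 M_n^j=Y_n^j-\sum_{i<j}Z_i+\frac12\sum_{i=1}^{r-1}\E[Z_i|\cF_n^j]
\]
is a martingale. The difference
\[
 M_n^j-Y_n^j=-\frac12\sum_{i<j}Z_i+\frac12\sum_{i\geq j}\E[Z_i|\cF_n^j]
\]
has $L^p$-norm at most $(r-1)\epsilon$. Keeping one pair $(j,n)$ for each $n$,
we obtain a peacock within distance $r\epsilon$ of $\mu$.

For optimality it suffices to consider $d=1$, because the orthogonal projection
onto a coordinate axis preserves peacocks and does not increase $W^p$. Fix an
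integer $\ell\geq3$ and points
\[
 \tfrac12-\tfrac1\ell<v_1<\dots<v_{\ell(N-1)}=\tfrac12.
\]
Together with $0$ and $1$, they form a grid. For $1\leq n<N$, let
$V_n=\{v_{n+j(N-1)}:0\leq j<\ell\}$. Put $a_n=1$ if $k-1$ divides $n-1$, and
$a_n=0$ otherwise, so that $\sum_{n<N}a_n=r$. Let $\psi(u)=\min\{u,1-u\}$. Let
$\Delta_n$ be affine between grid points, equal to $a_n\psi$ on $V_n$, and
equal to $-2\psi$ at all other grid points. Since the $V_n$ are disjoint,
\begin{equation}\label{eq:Delta}
 \Delta_n\leq a_n\psi,\qquad\text{and}\qquad
 \Delta_n+\dots+\Delta_{n'-1}\leq-\psi\quad\text{if }n'\geq n+2.
\end{equation}
Let $Q$ be the piecewise affine interpolant of $u(1-u)$ on the grid, and put
\[
 H_n=\lambda Q+\sum_{i=n}^{N-1}\Delta_i,\qquad1\leq n\leq N,
\]
with $\lambda$ so large that all functions $H_n\pm\psi/2$ are concave. The
$H_n$ define centered measures $\mu_n$ with finite support.

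Let $F$ have at most $k$ elements, and split it into maximal runs of
consecutive integers. Each run contains at most one pair $n,n+1$ with $a_n=1$.
We can therefore choose $s_n\in\{-\frac12,\frac12\}$, $n\in F$, such that
$s_{n+1}-s_n=a_n$ whenever $n,n+1\in F$. By~\eqref{eq:Delta}, the concave
functions $H_n+s_n\psi$ increase with $n\in F$. They vanish at $0$ and $1$, and
so they define a peacock. As $|\psi'|=1$, we get $D_p^{(k)}(\mu)\leq1/2$.

On the other hand, let $h_n(u)=\ell^{-1}\sum_{v\in V_n}\sgn(u-v)$. Then
$|h_n|\leq1$. Since the $V_n$ interlace, $\|h_n-h_{n-1}\|_\infty\leq2/\ell$ for
$1<n<N$. By~\eqref{eq:parts},
\[
 \int_0^1h_n\,(G_n-G_{n+1})=\frac2\ell\sum_{v\in V_n}\Delta_n(v)
 \geq a_n(1-2/\ell).
\]
Corollary~\ref{cor:D} yields $D_p(\mu)\geq r(1-2/\ell)/(2+2N/\ell)$, and this
bound tends to $r/2$ as $\ell\to\infty$.
\end{proof}

For $k=2$, we see that the two-measure theory determines $D_p(\mu)$ up to the
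factor $N-1$, and no better. For $k=N-1\geq2$ the constant is $2$. Hence the
conditions of length $N$ in Theorems~\ref{thm:main}, \ref{thm:inf}
and~\ref{thm:d} do not follow from the shorter ones, for any $N$.

\section{A variant of Strassen's theorem}\label{se:str}

The next result is \cite[Theorem~9.2]{GG} when $p=\infty$ and there are
finitely many finitely supported measures on $\R$. Given the previous sections,
the general case needs only standard arguments.

\begin{thm}
Let $\mu_t\in\M^d$ and $\epsilon_t\geq0$, and suppose that $p>1$ or
$T\subseteq\N$. The following are equivalent.
\begin{itemize}
\item[(i)] Condition~\eqref{eq:Cd} holds (equivalently, if $d=1$,
condition~\eqref{eq:C}).
\item[(ii)] Some filtered probability space carries a martingale
$(M_t)_{t\in T}$ and an adapted process $(X_t)_{t\in T}$ with $X_t\sim\mu_t$
and $\|X_t-M_t\|_p\leq\epsilon_t$ for all $t$.
\end{itemize}
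Every solution $(\nu_t)$ occurs as the family of marginals of such an $M$.
\end{thm}

\begin{proof}
If (ii) holds, then the marginals of $M$ form a solution, which implies (i). If
(i) holds, then solutions exist; let $(\nu_t)$ be one. For finite
$F\subseteq T$, the set of martingale laws on $(\R^d)^F$ with marginals
$(\nu_t)_{t\in F}$ is nonempty by Strassen's theorem. It is weakly compact,
because the marginals are fixed and integrable. With the coordinate
projections, these sets form an inverse system of nonempty compact spaces, so
there is a consistent choice of laws. Kolmogorov's extension theorem gives a
martingale $M$ with marginals $(\nu_t)$.

Let $U$ be uniform on $(0,1)$ and independent of $M$. By disintegration, there
are Borel maps $\phi_t$ such that $(\phi_t(M_t,U),M_t)$ is an optimal coupling
of $\mu_t$ and $\nu_t$. Put $X_t=\phi_t(M_t,U)$ and
$\cF_t=\sigma(U,M_s:s\leq t)$. Then $X$ is adapted, and $M$ is still a
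martingale.
\end{proof}

One question remains open. For $p=1$ and a general index set,
Theorem~\ref{thm:one} determines the distance to the set of peacocks, and
Example~\ref{ex:att} shows that it need not be attained. We have not
characterized the families for which it is.

\end{document}
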